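\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Def}[Theo]{Definition}
\newtheorem{Lem}[Theo]{Lemma}
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Cor}[Theo]{Corollary}
\newtheorem{Que}[Theo]{Question}
\newtheorem{Rem}[Theo]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\title[Torsion in Free Central Extensions]{On the Exponent of the Torsion in Free Central Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $R$ be a normal subgroup of a free group $F$. St\"ohr showed that for $c\geq 3$ the torsion of $F/[\gamma_cR,F]$ is annihilated by $c$. We find the optimal annihilator for every $c$ which is not a prime power: it is $\prod_{p\mid c}p^{1+\lfloor\log_p v_p(c)\rfloor}$. Our lower bound holds for all $c$, and shows that every prime power occurs as the order of an element in one of these groups.
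\end{abstract}

\maketitle

\section*{Introduction}
Gupta discovered in \cite{Gup73} that free centre-by-metabelian groups of rank at least four contain elements of order $2$. These groups belong to a larger family. Let $R$ be a normal subgroup of a free group $F$, put $G=F/R$, and let $\gamma_cR$, $c\geq 2$, be the $c$'th term of the lower central series of $R$. The group $F/\gamma_cR$ is torsion free, but its free central extension $F/[\gamma_cR,F]$ need not be. Describing the torsion of this extension is a problem going back to Gupta's example and to the work of Kuz'min \cite{Kuz77}.

For arbitrary $G$ the basic result is a bound on the exponent. By Kuz'min \cite{Kuz82} and St\"ohr \cite{Sto87} the torsion is annihilated by $4$ if $c=2$, and by $c$ if $c\geq 3$. More is known when $G$ has no non-trivial elements of order dividing $c$. The torsion is then $H_4(G;\Z/p)$ if $c=p$ is a prime \cite{Sto87}, and $H_6(G;\Z/2)$ if $c=4$ \cite{Sto93}. Johnson and St\"ohr \cite{JS10} showed, using the decomposition of Lie powers in \cite{BS06}, that under the same hypothesis it vanishes if $c$ is not a prime power. These results leave open how large the exponent really is when $G$ has torsion. We know of no earlier example with an element of order $8$, or of order $p^2$ for an odd prime $p$.

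In this paper we determine the optimal bound whenever $c$ is not a prime power. It is
\[
e(c)=\prod_{p\mid c}p^{1+\lfloor\log_p v_p(c)\rfloor},
\]
where $v_p$ is the $p$-adic valuation. So the factor $p^k$ in St\"ohr's bound is replaced by a power of $p$ which is at most $pk$, and which nevertheless tends to infinity with $k$. Elements of order $e(c)$ exist for every $c$. When $c$ is a prime power we prove only this lower bound. It agrees with St\"ohr's upper bound if $c$ is an odd prime or $c=4$, and for the other prime powers $c>2$ the optimal bound remains open.

The proof passes through the action of the symmetric group on the partition complex, whose fixed points under $p$-groups were determined by Arone, Dwyer and Lesh \cite{ADL16} and by Arone and Brantner \cite{AB21}. We use their results to write the identity of the Lie representation as a sum of transfers. The technique of Brauer quotients that does this is due to Rickard \cite{Ric96} and Bouc \cite{Bou98}. It was applied to the partition complex, for a different purpose, in \cite[Lemma 5.2]{HLWY26}, and related computations for small Lie representations are in \cite{BDEM15}. The logarithm in $e(c)$ comes from a finite field analogue of the translational scissors congruence group, whose exponent we find using Witt vectors.

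Section 1 collects what we need about Brauer quotients, the partition complex and the poset of affine subspaces. Section 2 contains the transfer formulas. In section 3 we bound the scissors congruence group from above and from below, and deduce the optimal exponent for the torsion in coinvariants of the Lie representation. In section 4 we state and prove the main result, and we end with the question that remains for prime powers.

\section{Preliminaries}
We fix a prime $p$, which may be $2$, and write $\Z_p$ for the $p$-adic integers. Invariants and coinvariants of a $K$-module $U$ are written $U^K$ and $U_K$, and $\Tr_{K'}^K:U^{K'}\to U^K$ is the transfer. We identify a poset with its order complex, and the empty poset is a sphere of dimension $-1$. For any abelian group $A$, the torsion subgroup of $A\otimes\Z_p$ is the $p$-primary torsion subgroup of $A$.

\subsection{Brauer Quotients}
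Let $Q$ be a finite $p$-group. A \emph{permutation complex} is a bounded complex of finitely generated permutation $\Z_pQ$-modules. The Brauer quotient of a module $U$ at $K\leq Q$ is
\[
U(K)=U^K\Big/\Big(pU^K+\sum_{K'<K}\Tr_{K'}^KU^{K'}\Big).
\]
If $U=\Z_p[X]$ then $U(K)=\F_p[X^K]$. So on permutation modules the Brauer quotient commutes with duals and with $\Hom$, and it takes the chains on a $Q$-poset to the mod $p$ chains on the fixed poset. Transitive permutation $\Z_pQ$-modules are indecomposable, so by Krull--Schmidt a summand of a permutation module is a permutation module.

The next lemma is a form of a result of Bouc \cite{Bou98}, see also \cite{Ric96}. We include the proof.

\begin{Lem}\label{Bouc}
Let $U$ be a permutation complex such that $U(K)$ has homology only in degree $0$, for all $K\leq Q$. Then $U$ is equivariantly homotopy equivalent to a permutation module placed in degree $0$.
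\end{Lem}
\begin{proof}
Let $f:U'\to U''$ be a map of permutation modules with $f(K)$ onto for all $K$. By induction on $|K|$ and Nakayama's lemma, $f$ is onto on $K$-invariants for all $K$. So every map $\Z_p[Q/K]\to U''$ lifts, and $f$ is split surjective. Dually, $f$ is split injective if every $f(K)$ is injective.

If the lowest non-zero term of $U$ is in negative degree, the differential into it is therefore split surjective, and we can remove a contractible summand containing that term. The same applies to the highest term if it is in positive degree. Repeating this proves the lemma.
\end{proof}

\begin{Cor}\label{Lift}
Let $C$ and $D$ be permutation complexes. Suppose that for each $K\leq Q$ the homologies of $C(K)$ and $D(K)$ vanish outside one common degree, depending on $K$. Then $\Hom(H_*C,H_*D)$ is a permutation module, and there are natural isomorphisms
\[
\Hom(H_*C,H_*D)(K)\cong \Hom\big(H_*(C(K)),H_*(D(K))\big)
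\]
compatible with composition.
\end{Cor}
\begin{proof}
The case $K=1$ shows that $H_*C$ and $H_*D$ are free over $\Z_p$ and lie in one common degree. Apply Lemma \ref{Bouc} to $U=\Hom(C,D)$. It gives $(H_0U)^K=H_0(U^K)$ and $(H_0U)(K)=H_0(U(K))$. The first equality says that a $K$-map $H_*C\to H_*D$ comes from a $K$-equivariant chain map, unique up to equivariant homotopy. The second is the required isomorphism, given by taking the Brauer quotient of that chain map.
\end{proof}
For a $K$-map $f:H_*C\to H_*D$ we write $f(K)$ for the resulting map $H_*(C(K))\to H_*(D(K))$.

\subsection{The Partition Complex}
Let $n\geq 2$. We write $\Lie(n)$ for the multilinear part of the free Lie ring on $n$ letters, and $\Pi_n$ for the poset of proper non-trivial partitions of the letters. The poset $\Pi_n$ is homotopy equivalent to a wedge of $(n-3)$-spheres, and
\[
\widetilde H^{n-3}(\Pi_n;\Z)\cong\Lie(n)\otimes\sgn
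\]
as $\Sigma_n$-modules, see \cite{Bar90, Rob04}.

\begin{Def}
A subgroup of $\Sigma_n$ is admissible if it is an elementary abelian $p$-group, possibly trivial, which acts freely on the letters.
\end{Def}
If $E$ is admissible with $r$ orbits, we identify the letters with $E\times\{1,\ldots,r\}$. The centralizer of $E$ in $\Sigma_n$ is then $E\wr\Sigma_r$.

\begin{Theo}[{\cite[Prop. 6.2]{ADL16}, \cite[Cor. 6.8]{AB21}}]\label{Fixed}
If a $p$-subgroup $K\leq\Sigma_n$ is not admissible, then $\Pi_n^K$ is contractible. If $E$ is admissible of rank $t$ with $r$ orbits, then $\Pi_n^E$ is equivalent to a wedge of a positive number of spheres of dimension $r+t-3$. If moreover $r\geq2$, then $\widetilde H^{r+t-3}(\Pi_n^E;\F_p)$ is generated as an $E\wr\Sigma_r$-module by a $\Sigma_r$-submodule which is a sum of copies of $\widetilde H^{r-3}(\Pi_r;\F_p)$.
\end{Theo}
The last statement is trivial for $t=0$. For $t>0$ it is the effect on cohomology of the equivalence in \cite{AB21}, by which $\Pi_n^E$ is induced from the smash product of the unreduced suspensions of $\Pi_r$ and of the Tits building of $E$.

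Let $\mathcal B_n$ be the poset of proper non-empty sets of letters. It is an $(n-2)$-sphere with homology $\sgn$, and $\mathcal B_n^K=\mathcal B_r$ if $K$ has $r$ orbits. Put
\[
D=\Sigma^{-1}\Hom\big(\widetilde C_*(\Pi_n;\Z_p),\widetilde C_*(\mathcal B_n;\Z_p)\big),\qquad L=\Lie(n)\otimes\Z_p .
\]
Then $D$ restricts to a permutation complex for every $p$-subgroup of $\Sigma_n$, and its homology is $L$ in degree $0$. By Theorem \ref{Fixed}, $D(K)$ is acyclic unless $K$ is admissible. For admissible $E$ of rank $t$,
\[
H_E:=H_*(D(E))
\]
is non-zero and lies in degree $-t$. If $E$ has $r\geq2$ orbits, then $H_E$ is generated over $E\wr \Sigma_r$ by copies of the $\Sigma_r$-module $\Lie(r)/p$.

\subsection{The Affine Steinberg Module}
Let $V$ be an $\F_p$-vector space of dimension $k$, and let $\mathcal A_V$ be the poset of cosets of proper subspaces of $V$. It is the proper part of a geometric lattice of rank $k+1$, so its reduced homology is free abelian and lies in degree $k-1$ \cite{Fol66}, see also \cite{Lus74}.

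\begin{Def}
Let $P_V=\widetilde H_{k-1}(\mathcal A_V;\Z)$, with $V$ acting by translation, and let $A(V)=(P_V)_V$. In particular $P_0=A(0)=\Z$.
\end{Def}

For a subspace $K$ of dimension $t$ we have $\mathcal A_V^K=\mathcal A_{V/K}$. So the permutation complex $C_V=\Sigma^{1-k}\widetilde C_*(\mathcal A_V;\Z_p)$ has homology $P_V\otimes\Z_p$ in degree $0$, and $C_V(K)$ has homology $P_{V/K}/p$ in degree $-t$. Thus Corollary \ref{Lift} applies to $C_E$ and $D$, in either order, for every admissible $E$. Note that $H_*(C_E(E))=\F_p$.

\begin{Lem}\label{Norm}
If $V\neq0$, the norm element of $\Z V$ acts as zero on $P_V$.
\end{Lem}
\begin{proof}
The $V$-orbits of chains in $\mathcal A_V$ are the chains of proper subspaces of $V$. The poset of proper subspaces has the least element $0$, so it is contractible. Hence $(P_V\otimes\mathbb Q)^V=0$. As $P_V$ is torsion free, $P_V^V=0$.
\end{proof}

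\section{Transfers}
In this section we write the identity of $L$ as a sum of transfers in two ways. Both come from the following lemma.

\begin{Lem}\label{Induct}
Let $Q\leq\Sigma_n$ be a $p$-subgroup. Suppose that for each admissible $E\leq Q$ we are given a $\Z_p$-submodule $J_E\subset\End_E(L)$ which maps onto $\End(H_E)$. Then
\[
\mathrm{id}_L\in\sum_E\Tr_E^Q(J_E).
\]
\end{Lem}
\begin{proof}
For $K\leq Q$ let $I_K=\sum_{E\leq K}\Tr_E^K(J_E)$. We show by induction on $|K|$ that $I_K=\End_K(L)$. By induction $I_K$ contains all transfers from proper subgroups. By Corollary \ref{Lift}, $\End(L)(K)$ is zero if $K$ is not admissible, and is $\End(H_K)$ if it is. In both cases $I_K$ maps onto $\End(L)(K)$. So $\End_K(L)=I_K+p\End_K(L)$, and Nakayama's lemma applies.
\end{proof}

\subsection{Comparison with the Affine Steinberg Module}
\begin{Prop}\label{Upper}
As a module over a $p$-subgroup $Q\leq\Sigma_n$, $L$ is a direct summand of a finite sum of modules $\Ind_E^Q(P_E\otimes\Z_p)$ with $E\leq Q$ admissible.
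\end{Prop}
\begin{proof}
Let $J_E$ be spanned by the composites of $E$-maps $L\to P_E\otimes\Z_p\to L$. By Corollary \ref{Lift} its image in $\End(H_E)$ contains every composite $H_E\to\F_p\to H_E$, and these span. Lemma \ref{Induct} gives $\mathrm{id}_L=\sum_i\Tr_{E_i}^Q(f_ig_i)$, with $E_i$-maps $g_i:L\to P_{E_i}\otimes\Z_p$ and $f_i:P_{E_i}\otimes\Z_p\to L$. The $i$'th term is the composite of the adjoint $Q$-maps $L\to\Ind_{E_i}^Q(P_{E_i}\otimes\Z_p)\to L$.
\end{proof}

\begin{Prop}\label{Lower}
If $E\leq\Sigma_n$ is admissible, then $P_E\otimes\Z_p$ is a direct summand of $L$ as an $E$-module.
\end{Prop}
\begin{proof}
Write $P=P_E\otimes\Z_p$. We first show that $u(E)\neq0$ for every non-zero idempotent $u\in\End_E(P)$. The reduction $u(1)$ of $u$ mod $p$ is non-zero, so there is a maximal subgroup $K$ with $u(K)\neq0$. Suppose $K\neq E$.

By Corollary \ref{Lift}, $\End(P)$ has a basis $X$ permuted by $E$. Write $u=\sum_xc_xx$, so that $u(K)=\sum_{x\in X^K}\bar c_xx$. By maximality, each $x\in X^K$ with $\bar c_x\neq0$ has stabilizer exactly $K$. Hence the idempotent $u(K)\in\End(P_{E/K}/p)$ is a transfer from the trivial subgroup of $E/K$. By Higman's criterion its image is a non-zero projective, and so free, $\F_p[E/K]$-module. This contradicts Lemma \ref{Norm}.

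Now $u\mapsto u(E)$ is a ring map $\End_E(P)\to\F_p$, so it cannot be non-zero on both an idempotent and its complement. Thus the finite $\Z_p$-algebra $\End_E(P)$ has no idempotents except $0$ and $1$, and is local. Since $H_E\neq0$, there are maps $\F_p\to H_E\to\F_p$ with composite the identity. Lift them to $E$-maps $P\to L\to P$ by Corollary \ref{Lift}. The composite is not in the maximal ideal of $\End_E(P)$, so it is an automorphism.
\end{proof}

\subsection{Antisymmetrizers}
Let $E$ be admissible, and let $a,b$ be letters in different $E$-orbits. The transpositions $(ea,eb)$, $e\in E$, are disjoint. We put
\[
\theta_{E,a,b}=\prod_{e\in E}\big(1-(ea,eb)\big)\in\Z\Sigma_n .
\]
This element commutes with $E$.

\begin{Prop}\label{Swap}
If $n$ is not a power of $p$, then $\mathrm{id}_L$ is a finite sum of maps $\Tr_E^{\Sigma_n}(\theta_{E,a,b}\circ f)$, with $E$ admissible and $f\in\End_E(L)$.
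\end{Prop}
\begin{proof}
Let $J_E=\sum_{a,b}\theta_{E,a,b}\End_E(L)$. It suffices to show that $J_E$ maps onto $\End(H_E)$. We can then apply Lemma \ref{Induct} to a Sylow $p$-subgroup, transfer to $\Sigma_n$, and divide by the index.

Expand $\theta_{E,a,b}$ as a sum over the subsets of $E$. The only subsets fixed by translation are $\emptyset$ and $E$. So modulo $p$ and transfers from proper subgroups, $\theta_{E,a,b}$ equals $1-\tau_{a,b}$, where $\tau_{a,b}=\prod_e(ea,eb)\in E\wr\Sigma_r$. The image of $J_E$ is therefore $\Hom(H_E,H')$, where $H'=\sum_{a,b}(1-\tau_{a,b})H_E$.

The quotient $H_E/H'$ is the module of coinvariants for the subgroup generated by the $\tau_{a,b}$. This subgroup is normal in $E\wr\Sigma_r$ and contains $\Sigma_r$. Hence $H_E/H'$ is generated over $E\wr\Sigma_r$ by quotients of $\Lie(r)_{\Sigma_r}/p$.

The group $\Lie(r)_{\Sigma_r}$ is generated by one left-normed bracket. Antisymmetry shows that this generator is killed by $2$ if $r\geq2$, and the Jacobi identity shows that it is also killed by $3$ if $r\geq3$. Since $r=n/|E|$ is not a power of $p$, either $r\geq3$, or $r=2$ and $p$ is odd. In both cases $\Lie(r)_{\Sigma_r}/p=0$, and so $H'=H_E$.
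\end{proof}

\section{The Computation for Elementary Abelian Groups}
Propositions \ref{Upper} and \ref{Lower} reduce the exponent of the torsion in coinvariants of $\Lie(n)$ to the groups $A(V)$. Throughout this section $V$ has dimension $k\geq1$. We put
\[
\epsilon_p(k)=1+\lfloor\log_pk\rfloor\quad\text{for }k\geq1,\qquad\epsilon_p(0)=0 .
\]

We begin by describing $A(V)$ with the bar construction. For an abelian group $W$, let $BW$ be its nerve. This is a simplicial abelian group, whose $j$-simplices are written $[w_1|\cdots|w_j]$. We write $N$ for the normalized complex of a simplicial abelian group, taken as the quotient by the degenerate elements, and $C_*X=N\Z[X]$.

\begin{Def}
Let $\mathcal Q$ be a finite poset with greatest element $\top$, and let $\Phi$ be a functor from $\mathcal Q$ to non-negatively graded chain complexes. Let $T_{\mathcal Q}\Phi$ be the total complex of the double complex with $r$'th column
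\[
\bigoplus_{q_0<\cdots<q_r=\top}\Phi(q_0),\qquad r\geq0,
\]
and horizontal differential $\sum_{i<r}(-1)^id_i$, where $d_i$ omits $q_i$. When $\mathcal Q$ is the poset of all subspaces $W$ of $V$ we write $T\Phi$.
\end{Def}

The functor $T_{\mathcal Q}$ is exact and preserves quasi-isomorphisms. We use two further properties.
\begin{enumerate}
\item[(T1)] If $\Phi(q)$ is acyclic for all $q<\top$, then the inclusion $\Phi(\top)\to T_{\mathcal Q}\Phi$ of the zeroth column is a quasi-isomorphism.
\item[(T2)] Let $X_q\subset X_\top$ be an increasing family of simplicial subsets, and suppose that for each simplex $x$ of $X_\top$ there is a least $q_x$ with $x\in X_{q_x}$. Then the projection $T_{\mathcal Q}(C_*X_q)\to C_*X_\top/\sum_{q<\top}C_*X_q$ is a quasi-isomorphism.
\end{enumerate}
The first is clear. For the second, each row splits as a sum over the non-degenerate simplices $x$. The summand for $x$ is the augmented chain complex of $\{q: q_x\leq q<\top\}$, which is acyclic unless $q_x=\top$.

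\begin{Lem}\label{Model}
Let $\bar C(V)=C_*BV/\sum_{W<V}C_*BW$. Then
\[
A(V)\cong H_k\big(T(C_*BW)\big)\cong H_k(\bar C(V)).
\]
This group is generated by the classes $[v_1|\cdots|v_k]$ of the ordered bases of $V$.
\end{Lem}
\begin{proof}
The complex $T(\Z[V/W])$ is the augmented chain complex of $\mathcal A_V$ shifted up by one, so its homology is $P_V$ in degree $k$. Tensor it over $\Z V$ with the free resolution $C_*EV$ of $\Z$. The result is $T(C_*(EV/W))$, and its $k$'th homology is $(P_V)_V$. The inclusions $BW=EW/W\to EV/W$ are equivalences, natural in $W$. This gives the first isomorphism.

The second is (T2), since a simplex of $BV$ lies in $BW$ exactly when $W$ contains the span of its entries. Finally $\bar C(V)$ vanishes below degree $k$, and in degree $k$ it is free on the ordered bases.
\end{proof}

\subsection{The Upper Bound}
The proof below is modelled on the dissection of a dilated simplex into products of simplices, which is classical in the theory of translational scissors congruence, see \cite{Dup01}.

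\begin{Prop}\label{AUp}
The group $A(V)$ is annihilated by $p^{\epsilon_p(k)}$.
\end{Prop}
\begin{proof}
If $V=V'\oplus V''$, the shuffle map followed by addition induces a chain map $\bar C(V')\otimes\bar C(V'')\to\bar C(V)$. So we have associative bilinear products $A(V')\times A(V'')\to A(V)$. Fix a basis $v_1,\ldots,v_k$, and for $i<j$ put
\[
a_{ij}=[v_{i+1}|\cdots|v_j]\in A(\langle v_{i+1},\ldots,v_j\rangle),\qquad a_{ii}=1\in A(0).
\]

Multiplication by $p$ on $BW$ is the diagonal $BW\to(BW)^p$ followed by addition, and it is zero on normalized chains of positive degree. By the Eilenberg--Zilber theorem, the Alexander--Whitney map followed by the shuffle map is naturally chain homotopic to the identity of $C_*((BW)^p)$. Inserting this composite between the diagonal and the addition changes multiplication by $p$ by a chain homotopy which is natural in $W$, and so descends to $\bar C(V)$. Evaluating on $[v_1|\cdots|v_k]$ gives
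\[
\sum_{0=i_0\leq i_1\leq\cdots\leq i_p=k}a_{i_0i_1}\cdots a_{i_{p-1}i_p}=0 .
\]
Collecting terms by the number of strict inequalities, we get
\begin{equation}\label{Dil}
\sum_{m=1}^p\binom pm\sum_{0=i_0<\cdots<i_m=k}a_{i_0i_1}\cdots a_{i_{m-1}i_m}=0 .
\end{equation}

We argue by induction on $k$. Put $\epsilon=\epsilon_p(k)$ and multiply \eqref{Dil} by $p^{\epsilon-1}$. The term with $m=1$ becomes $p^\epsilon a_{0k}$. For $1<m<p$ the coefficient becomes divisible by $p^\epsilon$ and all factors have length less than $k$, so these terms vanish. There are no terms with $m=p$ if $k<p$. If $k\geq p$, each such term has a factor of length at most $k/p$, and this factor is killed by $p^{\epsilon-1}$. Hence $p^\epsilon a_{0k}=0$, and Lemma \ref{Model} finishes the proof.
\end{proof}

\subsection{The Lower Bound}
Let $S^m$ denote the $m$'th symmetric power, over $\Z$ or $\F_p$ according to context, applied degreewise to simplicial modules. We need the d\'ecalage theorem \cite[I.4.3.2.1]{Ill71}: if $W$ is a free module and $m\geq1$, then the homology of $NS^m(BW)$ is $\Lambda^mW$, concentrated in degree $m$.

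The power map $[x]\mapsto x^k$ is a natural homomorphism $\Z[U]\to S^kU$. It gives a natural chain map $f:C_*BW\to NS^k(BW)$.

\begin{Lem}\label{Power}
The map $f_*:A(V)\to H_k\big(T(NS^kBW)\big)$ is non-zero on the class of an ordered basis.
\end{Lem}
\begin{proof}
We lift the computation to the integers. Let $Y=\Z^k$ with basis $e_1,\ldots,e_k$, and identify $Y/p$ with $V$ so that this basis reduces to the given one. Put $x_i=e_1+\cdots+e_i$ for $0\leq i\leq k$. Let $\mathcal Q$ be the poset of non-empty subsets $\tau\subset\{0,\ldots,k\}$, and let $Y_\tau$ be spanned by the $x_i-x_j$ with $i,j\in\tau$. It is a direct summand of $Y$ of rank $|\tau|-1$. The simplex $[e_1|\cdots|e_k]:\Delta^k\to BY$ takes the face $\Delta^\tau$ into $BY_\tau$. Since $\tau\mapsto Y_\tau/p$ is strictly increasing and preserves the greatest element, we get a commutative square
\[
\begin{array}{ccc}
T_{\mathcal Q}(C_*\Delta^\tau)&\stackrel{f}{\longrightarrow}&T_{\mathcal Q}(NS^kBY_\tau)\\
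\downarrow&&\downarrow\\
T(C_*BW)&\stackrel{f}{\longrightarrow}&T(NS^kBW).
\end{array}
\]
By (T2) there is a $k$-cycle $z$ in the upper left corner whose component in the zeroth column is the top simplex of $\Delta^k$. Its image in the lower left corner represents the given basis.

In degree $j$, the complex $NS^k(BY)$ is the sum of the groups $S^{m_1}Y\otimes\cdots\otimes S^{m_j}Y$ with all $m_i\geq1$ and $\sum m_i=k$. So it vanishes above degree $k$, and is $Y^{\otimes k}$ in degree $k$, where the differential multiplies adjacent factors. The element
\[
g=\sum_{\pi\in\Sigma_k}\sgn(\pi)\,e_{\pi(1)}\otimes\cdots\otimes e_{\pi(k)}
\]
is a cycle and is not divisible by any prime. Hence it generates $H_k\cong\Lambda^kY\cong\Z$. By d\'ecalage and (T1), it also generates the $k$'th homology of the upper right corner.

Define a $k$-cochain $\delta$ on the upper right corner to be the determinant $Y^{\otimes k}\to\Z$ on the zeroth column, and zero on the other columns. It is a cocycle, because the determinant vanishes on $Y_\tau^{\otimes k}$ for every proper $\tau$. We have $\delta(g)=k!$. The component of $f(z)$ in the zeroth column is the multilinear part of the $k$'th power of $(e_1,\ldots,e_k)\in Y^{\oplus k}$, which is $k!\,e_1\otimes\cdots\otimes e_k$. So $\delta(f(z))=k!$ as well, and $f(z)$ is homologous to $g$.

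Now pass to the lower right corner. The reduction of $g$ mod $p$ is a non-zero cycle in the top degree of $NS^k(BV)$, so it is not a boundary there. By d\'ecalage and (T1), it is not a boundary in $T(NS^kBW)$ either.
\end{proof}

\begin{Prop}\label{ALow}
If $k=p^s$, then the class of an ordered basis has order $p^{s+1}$ in $A(V)$.
\end{Prop}
\begin{proof}
For an $\F_p$-vector space $U$, consider the $p$-typical Witt vectors of length $s+1$ over the symmetric algebra of $U$, see \cite[II.6]{Ser79}. Let
\[
\W(U)=\{(x_0,\ldots,x_s):x_i\in S^{p^i}U\}.
\]
This is an additive subgroup, since the Witt addition polynomials are homogeneous when $x_i$ is given weight $p^i$. Filtering by the number of leading zeros gives a natural filtration of $\W$ with quotients $S^1,S^p,\ldots,S^{p^s}$. Let $j:S^k\to\W$ be the inclusion of the last step.

The Teichm\"uller map $[x]\mapsto(x,0,\ldots,0)$ is a natural homomorphism $\omega:\Z[U]\to\W(U)$. In characteristic $p$ we have $p^s(x,0,\ldots,0)=(0,\ldots,0,x^{p^s})$. Applying these functors degreewise to $BW$, we get
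\[
p^s\omega_*=j_*f_*:A(V)\to H_k\big(T(N\W BW)\big).
\]

We claim that $j_*$ is injective. By d\'ecalage, the homology of the $r$'th column of $T(NS^mBW)$ is a sum of groups $\Lambda^mW_0$, indexed by flags $W_0<\cdots<W_r=V$, and it lies in total degree $r+m$. If $\Lambda^mW_0\neq0$ then $r\leq k-m$. So $T(NS^mBW)$ has no homology above degree $k$, for any $m\geq1$. By the filtration, the same holds for $T(N(\W/S^k)BW)$. The claim follows from the long exact sequence.

By Lemma \ref{Power} the class of a basis is thus not killed by $p^s$. By Proposition \ref{AUp} it is killed by $p^{s+1}$.
\end{proof}

\begin{Cor}\label{LieExp}
For every subgroup $H\leq\Sigma_n$, the $p$-primary torsion of $\Lie(n)_H$ is annihilated by $p^{\epsilon_p(v_p(n))}$. If $H$ is admissible of rank $p^s$, then $\Lie(n)_H$ has an element of order $p^{s+1}$.
\end{Cor}
\begin{proof}
Let $Q$ be a Sylow $p$-subgroup of $H$. By the transfer, $L_H$ is a summand of $L_Q$. By Proposition \ref{Upper}, $L_Q$ is a summand of a sum of groups $A(E)\otimes\Z_p$ with $E$ admissible. Such an $E$ has rank at most $v_p(n)$, and $A(0)$ is torsion free. So the first statement follows from Proposition \ref{AUp}. The second follows from Propositions \ref{Lower} and \ref{ALow}.
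\end{proof}

\section{Main Result}
We return to a presentation $G=F/R$, with $F$ free of any rank.

\begin{Def}
The relation module is $M=R/[R,R]$, with $G$ acting by conjugation. For a free abelian group $U$, let $\cL_c(U)$ be the part of degree $c$ of the free Lie ring on $U$. For $c\geq2$ put
\[
e(c)=\prod_pp^{\epsilon_p(v_p(c))}.
\]
\end{Def}

Since $R$ is free, $\gamma_cR/\gamma_{c+1}R\cong\cL_c(M)$, and so
\[
\gamma_cR/[\gamma_cR,F]\cong\cL_c(M)_G .
\]
The group $F/[R,R]$ is torsion free \cite{Hig55}, and hence so is $F/\gamma_cR$. Thus the elements of finite order in $F/[\gamma_cR,F]$ are those of the central subgroup $\cL_c(M)_G$.

For the upper bound we need just one property of relation modules.

\begin{Lem}\label{Rel}
Let $\tau$ be the interchange of the factors of $M\otimes M$. Then $1-\tau$ factors through a free $\Z G$-module.
\end{Lem}
\begin{proof}
The chains on the Cayley graph give an exact sequence $0\to M\to X_1\to X_0\to\Z\to0$ with $X_0$ and $X_1$ free. Let $\chi\in H^2(G;M)$ be its class. Splicing the sequence with its tensor product with $M$ gives an exact sequence
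\[
0\to M\otimes M\to X_1\otimes M\to X_0\otimes M\to X_1\to X_0\to\Z\to0
\]
whose four middle terms are free. So $H^4(G;M\otimes M)$ is the quotient of $\End_G(M\otimes M)$ by the maps which extend over $X_1\otimes M$, and the identity represents $\pm\chi\cup\chi$. As $\chi$ has even degree, $\tau_*(\chi\cup\chi)=\chi\cup\chi$. Hence $1-\tau$ extends over $X_1\otimes M$.
\end{proof}

\begin{Theo}\label{Main}
Let $c\geq2$ and let $p$ be a prime.
\begin{enumerate}
\item If $c$ is not a power of $p$, then for all $F$ and $R$ the $p$-primary torsion of $F/[\gamma_cR,F]$ is annihilated by $p^{\epsilon_p(v_p(c))}$.
\item Let $k=p^s$ with $s\geq0$, and suppose that $p^k$ divides $c$. Then $F/[\gamma_cR,F]$ has an element of order $p^{s+1}$ in each of the following cases:
\begin{enumerate}
\item $F/R$ contains $(\Z/p)^k$, and $R$ contains two elements of a basis of $F$;
\item $R=F^p[F,F]$, the rank of $F$ is at least $k+4$, and $c\neq p^k$.
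\end{enumerate}
\end{enumerate}
In particular, for every $c\geq2$ some group $F/[\gamma_cR,F]$ has an element of order $e(c)$. If $c$ is not a prime power, then $e(c)$ is the least positive integer annihilating the torsion of all the groups $F/[\gamma_cR,F]$.
\end{Theo}

\begin{proof}
(1) Take $n=c$, so that $L=\Lie(c)\otimes\Z_p$. Let $Z=(M^{\otimes c})_G$, with $\Sigma_c$ permuting the factors, and let $X=(L\otimes Z)_{\Sigma_c}$. Substitution gives a surjection $(\Lie(c)\otimes M^{\otimes c})_{\Sigma_c}\to\cL_c(M)$ which is a rational isomorphism. So $X\to\cL_c(M)_G\otimes\Z_p$ is onto with torsion kernel, and it is enough to bound the torsion of $X$.

Let $E$ be admissible with $r$ orbits, let $\theta=\theta_{E,a,b}$, and let $f\in\End_E(L)$. Write $\mathrm{tr}:X\to(L\otimes Z)_E$ for the transfer and $\pi:(L\otimes Z)_E\to X$ for the projection. The endomorphism of $X$ induced by $\Tr_E^{\Sigma_c}(\theta f)$ is
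\[
\pi\circ(\theta f\otimes1)\circ\mathrm{tr}=\pi\circ(1\otimes\theta)\circ(f\otimes1)\circ\mathrm{tr}.
\]
The equality holds because $\theta$ is a linear combination of permutations which are their own inverses.

Identify the letters with $E\times\{1,\ldots,r\}$ so that $a=(0,1)$ and $b=(0,2)$. Then $M^{\otimes c}=(M^{\otimes r})^{\otimes E}$, and $\theta$ acts as the $E$-fold tensor power of the endomorphism $(1-\tau)\otimes1$ of $M^{\otimes r}$. By Lemma \ref{Rel} this endomorphism factors through a free $\Z G$-module $\Psi$, as the tensor product of a free $\Z G$-module with $M^{\otimes(r-2)}$ is free. Hence the action of $\theta$ on $Z$ factors $E$-equivariantly through $Z'=(\Psi^{\otimes E})_G$. Now $\Psi^{\otimes E}$ has a $\Z$-basis permuted by $G\times E$, so $Z'$ is a permutation $\Z E$-module. Therefore $(L\otimes Z')_E$ is a direct sum of groups $L_{E'}$ with $E'\leq E$.

By Proposition \ref{Swap}, the identity of $X$ thus factors through a direct sum of groups $L_{E'}$. Corollary \ref{LieExp} now gives (1).

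\medskip
(2a) Let $V\cong(\Z/p)^k$ be a subgroup of $G$, and write $n=p^k$ and $c=nm$. We index the letters of $\Lie(n)$ by $V$. By Corollary \ref{LieExp} it is enough to show that $\Lie(n)_V$ is a retract of $\cL_c(M)_G$.

Let $\alpha,\beta\in M$ be the classes of two basis elements of $F$ lying in $R$. Let $U$ be the free $\Z G$-module on two symbols $A$ and $B$. The Fox derivatives with respect to the two basis elements give a $G$-map $\varphi:M\to U$ with $\varphi(\alpha)=A$ and $\varphi(\beta)=B$. For the letter $v\in V$ substitute the left-normed bracket
\[
[v\beta,\underbrace{v\alpha,\ldots,v\alpha}_{m-1}]\in\cL_m(M).
\]
This defines a $V$-map $\Lie(n)\to\cL_c(M)$, and so a map $\sigma:\Lie(n)_V\to\cL_c(M)_G$.

The group $\cL_c(U)$ is graded by multisets of the basis elements $gA$, $gB$. Let $\mu$ be the multiset which contains $vB$ once and $vA$ exactly $m-1$ times, for each $v\in V$, and let $\cL_\mu$ be the corresponding summand. The stabilizer of $\mu$ in $G$ is $V$. Projecting onto the sum of the summands indexed by the translates of $\mu$ therefore gives a map $\rho:\cL_c(U)_G\to(\cL_\mu)_V$.

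By Lazard elimination \cite[Thm. 0.6]{Reu93}, the ideal generated by the $vB$ in the free Lie ring on the $vA$ and $vB$, $v\in V$, is freely generated as a Lie ring by the brackets $[vB,v_1A,\ldots,v_jA]$, $j\geq0$. Send the generator with $j=m-1$ and $v_1=\cdots=v_j=v$ to the letter $v$, and send all other generators to zero. This is $V$-equivariant and takes $\cL_\mu$ into $\Lie(n)$. It induces $\lambda:(\cL_\mu)_V\to\Lie(n)_V$, and by construction $\lambda\rho\varphi_*\sigma$ is the identity.

\medskip
(2b) Here $m\geq2$. Let $x_1,\ldots,x_k,g,h,y,y'$ be distinct elements of a basis of $F$. Let $R'$ be generated by $R$, $y$ and $y'$, and put $G'=F/R'$. The subgroup $V\leq G$ generated by the images of the $x_i$ embeds in $G'$. Let $U$ be the free $\Z G'$-module on $A$ and $B$. The inclusion $R\subset R'$ and the Fox derivatives with respect to $y$ and $y'$ give an equivariant map $\varphi:M\to U$. Let $\alpha,\beta\in M$ be the classes of $ygy^{-1}g^{-1}$ and $y'hy'^{-1}h^{-1}$. Then
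\[
\varphi(\alpha)=A-gA,\qquad\varphi(\beta)=B-hB .
\]
Define $\sigma$ as before, and define $\rho$ and $\lambda$ using $G'$.

Expand the image of an element of $\Lie(n)$ in $\cL_c(U)$. In each term every $A$-letter is indexed by an element of $V\cup gV$, and every $B$-letter by an element of $V\cup hV$. Since $m\geq2$, a translate $u\mu$ contains letters of both kinds, all indexed by $uV$. The cosets $V$, $gV$ and $hV$ are distinct, so the only translate of $\mu$ that can occur is $\mu$ itself. The component at $\mu$ is obtained by replacing $\varphi(\alpha)$ with $A$ and $\varphi(\beta)$ with $B$. So $\lambda\rho\varphi_*\sigma$ is again the identity.

\medskip
For the last statements, take $G=\prod_p(\Z/p)^{v_p(c)}$, with a presentation in which two of the generators map to the identity. For each $p\mid c$ apply (2a) with $s=\lfloor\log_pv_p(c)\rfloor$. The product of the resulting central elements has order $e(c)$. If $c$ is not a prime power, then (1) applies at every prime and shows that $e(c)$ annihilates the torsion for all $F$ and $R$.
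\end{proof}

For example, the optimal bounds for $c=18$, $24$, $48$ and $54$ are $6$, $12$, $24$ and $18$. The groups in (2b) are relatively free, so every prime power already occurs as an order among the relatively free groups of this family.

For prime powers $c\geq3$, the optimal bound is a multiple of $e(c)$ by Theorem \ref{Main}, and a divisor of $c$ by \cite{Sto87}. These agree when $c$ is an odd prime or $c=4$. The first cases left open are $c=8$ and $c=9$.

\begin{Que}
Let $c\geq3$ be a prime power. Does $e(c)$ annihilate the torsion of $F/[\gamma_cR,F]$ for all $F$ and $R$?
\end{Que}

\begin{Rem}
When $c$ is a power of $p$, the proof of Proposition \ref{Swap} fails at the admissible subgroups with one orbit, and for $p=2$ also at those with two orbits. These are the cases in which $\Lie(r)_{\Sigma_r}/p$ is non-zero.
\end{Rem}

\end{document}
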